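\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{\mathbb C}
\newcommand{\ur}{\underline R}
\newcommand{\cP}{\mathcal P}
\newcommand{\FS}{\mathfrak S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the ranks and border ranks of even and invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomials of fixed degree in the entries of large vectors, matrices or tensors that are unchanged when a basis vector is replaced by its negative. They include the invariants of the orthogonal, symplectic and general linear groups. We prove that, whatever the coefficients, Sylvester's catalecticant bound gives the Waring rank and the border rank of such a polynomial to leading order. In particular we find the asymptotic ranks of the even degree coefficients of the characteristic and permanental polynomials, and of iterated matrix multiplication of even length.
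\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\phi$ be a complex homogeneous polynomial of degree $d$. Its \emph{rank} $R(\phi)$ is the least number of $d$-th powers of linear forms that add up to $\phi$. Its \emph{border rank} $\ur(\phi)$ is the least $r$ for which $\phi$ is a limit of polynomials of rank at most $r$. The basic lower bound for both goes back to Sylvester. If $\phi_{s,d-s}$ is the \emph{catalecticant} map, whose rank is the dimension of the space of $s$-th order partial derivatives of $\phi$, then
\begin{equation}\label{sylvester}
 \rank\phi_{s,d-s}\le \ur(\phi)\le R(\phi).
\end{equation}

Landsberg and Teitler \cite{LT} set out to compute the ranks of the polynomials that occur in applications, such as monomials, determinants and permanents. They improved \eqref{sylvester} by an additive term, which left large gaps to the upper bounds obtained by decomposing one summand at a time. We show that for a large class of polynomials it is the upper bounds that have to move: the inequalities \eqref{sylvester} are asymptotically equalities.

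Fix $m$ and $p$, and take as variables the entries
\[
 x^a_{i_1\dots i_p},\qquad 1\le a\le m,\quad i_1,\dots,i_p\in[N]=\{1,\dots,N\},
\]
of $m$ tensors of order $p$ and size $N$. Thus $p=1$ gives vectors and $p=2$ gives matrices. We refer to the subscripts as \emph{indices}. A polynomial is \emph{even} if, in each of its monomials, each index occurs an even number of times. For instance $x_{12}x_{23}x_{31}$ is even. No condition is imposed on the coefficients. An even polynomial of degree $d$ has $O(N^{pd/2})$ monomials, so $N^{pd/2}$ is the natural scale for its rank.

\begin{theorem}\label{mainthm}
Fix $m,p,d$ and $\ep>0$. If $N$ is sufficiently large, then every even polynomial $\phi$ of degree $d$ satisfies
\[
 \rank\phi_{\lfloor d/2\rfloor,\lceil d/2\rceil}\ \le\ \ur(\phi)\ \le\ R(\phi)\ \le\
 \rank\phi_{\lfloor d/2\rfloor,\lceil d/2\rceil}+\ep N^{pd/2}.
\]
\end{theorem}

Every invariant of $O(N)$ is even, and so is every invariant of $GL(N)$ when some of the $p$ factors are taken to be dual. So the theorem covers every homogeneous polynomial in the inner products of $m$ vectors, and every homogeneous polynomial in the traces of words in $m$ matrices. For an invariant, the coefficient of $N^{pd/2}$ in the rank is read off from one matrix whose size does not depend on $N$, see Theorem \ref{localthm}.

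For example, let $\det_{N,d}$ and $\per_{N,d}$ be the parts of degree $d$ of $\det(I+X)$ and $\per(I+X)$, where $X$ is an $N\times N$ matrix of variables. They are the sums of the principal $d\times d$ minors and permanents of $X$.

\begin{corollary}\label{tablecor}
Fix $s\ge1$ and let $N\to\infty$. The following asymptotic values hold for both rank and border rank:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|}
\hline
\text{polynomial}& R\sim\ur\sim\\
\hline
\det_{N,2s}\ \text{ and }\ \per_{N,2s}&\binom Ns^2\\
\tr (X^{2s})&\binom{2s-2}{s-1}\binom Ns^2\\
\tr(X_1X_2\cdots X_{2s})&2N^{2s}\\
\hline
\end{array}
\]
\end{corollary}

A single $2s\times2s$ determinant has border rank at least $\binom{2s}s^2$, see \cite[\S9]{LT}. By the corollary, the sum of $\binom N{2s}$ such determinants needs asymptotically only $\binom{2s}s$ powers for each of them.

The theorem also identifies what the middle catalecticant of an \emph{arbitrary} polynomial measures. It is the rate of growth of the rank under averaging over signs.

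\begin{corollary}\label{avcor}
Let $f$ be any homogeneous polynomial of degree $2s$ on $\BC^m$, and put $f_N(y_1,\dots,y_N)=2^{-N}\sum f(\pm y_1\pm\dots\pm y_N)$, where $y_i\in\BC^m$ and the sum is over all choices of signs. Then
\[
 \lim_{N\to\infty} R(f_N)\Big/\binom Ns=\rank f_{s,s}.
\]
\end{corollary}

When $d$ is odd the leading term vanishes, and the theorem becomes an upper bound. In degree three it shows that the schoolbook method of multiplying matrices can be beaten by an unbounded factor even if each of the $N^3$ products is given its own weight.

\begin{corollary}\label{weightcor}
The tensor $\sum_{i,j,k\le N}w_{ijk}\,x_{ij}\otimes y_{jk}\otimes z_{ki}$ has rank $o(N^3)$, uniformly in the weights $w_{ijk}\in\BC$.
\end{corollary}

\begin{remark}
The degree is fixed throughout, and our proof needs $N$ to be very large compared with $d$. In particular we do not determine the ranks of $\det_{N,N}$ and $\per_{N,N}$, which remain open.
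\end{remark}

\subsection{Overview}
In \S\ref{defsect} we split an even polynomial into local pieces and restate Theorem \ref{mainthm} in terms of them. Earlier work is reviewed in \S\ref{reviewsect}. In \S\ref{quadricsect} we show that a bounded number of diagonal quadrics in many variables can be rewritten, with a small error, so that their coefficients repeat. This is used in \S\ref{manysect} to decompose polynomials that are quadratic in most of their variables. We prove Theorem \ref{mainthm} in \S\ref{proofsect}, and deduce the corollaries in \S\ref{detsect} and \S\ref{examplesect}.

\section{Local definitions}\label{defsect}

All the polynomials whose rank we consider are homogeneous. For $d\le2$ Theorem \ref{mainthm} holds with no error term, and if $pd$ is odd the only even polynomial is zero. So we assume
\[
 d\ge3,\qquad pd=2e,
\]
and hence $e\ge2$. A monomial of an even polynomial $\phi$ involves at most $e$ distinct indices. For $S\subset[N]$ with $|S|=e$, let $\phi_S$ be the sum of the terms of $\phi$ in which each element of $S$ occurs exactly twice. The remaining terms involve at most $e-1$ indices, so
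\begin{equation}\label{localsum}
 \phi=\sum_{|S|=e}\phi_S+\big(O(N^{e-1})\text{ monomials}\big).
\end{equation}

Call a monomial $\mu$ an \emph{$S$-transversal} if each element of $S$ occurs in it exactly once and no other index occurs. Its degree is then $d/2$, so there are no transversals when $d$ is odd. Write $\partial^\mu$ for the partial derivative corresponding to $\mu$, and define
\[
 c_S(\phi)=\dim\big\langle\,\partial^\mu\phi_S\ \big|\ \mu\text{ is an $S$-transversal}\,\big\rangle .
\]

\begin{lemma}\label{lowerlem}
$\sum_S c_S(\phi)\le\rank\phi_{\lfloor d/2\rfloor,\lceil d/2\rceil}$.
\end{lemma}

\begin{proof}
Let $\mu$ be an $S$-transversal. A monomial of $\phi$ divisible by $\mu$ contains each element of $S$ at least twice. This accounts for all $2e$ of its indices, so the monomial belongs to $\phi_S$. Hence $\partial^\mu\phi=\partial^\mu\phi_S$, and this is a linear combination of $S$-transversals. Different sets $S$ therefore give independent subspaces of the space of derivatives of $\phi$ of order $d/2$.
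\end{proof}

By \eqref{sylvester} and the lemma, Theorem \ref{mainthm} follows from the next statement.

\begin{theorem}\label{localthm}
Fix $m,p,d$. Uniformly over all even polynomials $\phi$ of degree $d$,
\[
 R(\phi)\le\sum_{|S|=e}c_S(\phi)+o(N^e).
\]
\end{theorem}

If $\phi$ is also invariant under permutations of $[N]$, then $c=c_S(\phi)$ does not depend on $S$, and both $R(\phi)$ and $\ur(\phi)$ equal $c\binom Ne+o(N^e)$.

\section{Review of known facts and earlier work}\label{reviewsect}

\subsection{Elementary facts}
Rank is subadditive, and it does not increase when linear forms are substituted for the variables. A product of $d$ linear forms has rank at most $2^{d-1}$ \cite[\S11]{LT}. These facts and \eqref{sylvester} are all that we use about rank.

\subsection{Polynomials of known rank}
The rank of a general polynomial is given by the Alexander--Hirschowitz theorem \cite{AH}. In our variables it has order $N^{p(d-1)}$, so for $d\ge3$ Theorem \ref{mainthm} fails without a hypothesis on $\phi$. Explicit polynomials of known rank include monomials and sums of coprime monomials \cite{CCG}, and elementary symmetric polynomials of odd degree \cite{Lee}. The simplest orthogonal invariant, $(x_1^2+\dots+x_N^2)^s$, has rank of order $N^s$ \cite{Fl}. For the closely related problem of cubature in high dimension see \cite{HN,Ku}. Lower bounds for the ranks of invariant polynomials are given in \cite{DT}. The upper bounds of \cite{HGJ,JCK} for the rank of the $d\times d$ determinant are of size $d^{(1-o(1))d}$. We know of no earlier determination of the constants in Corollary \ref{tablecor} for $s\ge2$.

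\subsection{Origins of the method}
Bernardi and Ranestad \cite{BR} bounded the \emph{cactus} rank, in which finite schemes replace sets of points, by the dimension of a space of derivatives. Such dimensions also limit what determinantal lower bounds can prove \cite{EGOW,Bu}. Theorem \ref{manythm} below turns a dimension of this kind into a decomposition by actual points, provided that many problems are solved together. Savings of this type go back to the work of Brockett and Dobkin \cite{BD} on rectangular matrix multiplication, see also \cite{CJZ}.

In \S\ref{quadricsect} and \S\ref{manysect} we use subspaces that grow slowly under multiplication by polynomials. These are the F{\o}lner subspaces of the theory of amenable algebras, as in \cite{El}. In \S\ref{proofsect} we allow unwanted terms and then remove them cheaply because they miss an index. This is the principle of Pan's trilinear aggregation \cite{Pan}.

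\section{Diagonal quadrics}\label{quadricsect}

A nondegenerate quadric on $\BC^K$ vanishes on subspaces of dimension $\lfloor K/2\rfloor$ and on no larger ones. We first show that imposing a bounded number of further quadrics costs little, as long as all of them are diagonal.

\begin{lemma}\label{isolem}
For every $\nu\ge1$ and $\ep>0$ there is a constant $C$ with the following property. Given diagonal quadratic forms $Q_1,\dots,Q_\nu$ on $\BC^K$, there is a subspace $U$ on which $Q_1,\dots,Q_\nu$ and $z_1^2+\dots+z_K^2$ all vanish, with
\[
 K-2\dim U\le\ep K+C.
\]
\end{lemma}

\begin{proof}
Let $(\,,\,)$ be the standard symmetric bilinear form, and write $Q_a(z)=(T_az,z)$ with $T_a$ a diagonal matrix. Let $\cP_D$ be the space of polynomials of degree at most $D$ in $T_1,\dots,T_\nu$. Say that a subspace $U$ is \emph{$D$-isotropic} if $(\cP_DU,U)=0$, and put $\gamma(U)=K-2\dim U$. We need a $1$-isotropic subspace with $\gamma$ small.

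We claim that for every subspace $U$ and every $D\ge2\nu$,
\begin{equation}\label{growth}
 \dim(\cP_{3D}U/U)\le(1+3^\nu)\dim(\cP_DU/U).
\end{equation}
Choose a basis $u_j$ of $U$. Order the pairs $(\alpha,j)$, $\alpha\in\mathbb Z_{\ge0}^\nu$, first by $|\alpha|$, then lexicographically by $\alpha$, then by $j$. Call $(\alpha,j)$ \emph{standard} if $T^\alpha u_j$ is not in the span of the vectors given by earlier pairs. The standard pairs with $1\le|\alpha|\le D$ give a basis of $\cP_DU/U$, and likewise for $3D$. Multiplying a relation by $T^\beta$ shows that if $(\alpha,j)$ is not standard then neither is $(\alpha+\beta,j)$. So if $(\alpha,j)$ is standard with $D<|\alpha|\le3D$, then $(\lfloor\alpha/3\rfloor,j)$ is standard. Its degree is at most $D$, and is positive because $|\alpha|>2\nu$. This map is at most $3^\nu$ to one, which proves \eqref{growth}.

Put $\theta=2/(1+3^\nu)$ and choose $r$ with $(1-\theta)^r\le\ep$. Put $D_j=2\nu\cdot3^j$ and $C=\binom{D_r+\nu}{\nu}$. Starting from $U_r=0$, we construct $D_j$-isotropic subspaces $U_j$ such that
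\begin{equation}\label{contract}
 \gamma(U_{j-1})-C\le(1-\theta)\big(\gamma(U_j)-C\big).
\end{equation}
Then $U_0$ is the required subspace.

Given $U_j$, set $D=D_{j-1}$ and enlarge $U_j$ to a maximal $3D$-isotropic subspace $U$. Let $Z$ be a complement to $U$ in $(\cP_{3D}U)^\perp$. The condition $(\cP_{3D}z,z)=0$ consists of at most $C$ homogeneous equations. If $\dim Z>C$, they have a nonzero solution $z\in Z$, and then $U+\BC z$ is $3D$-isotropic, contrary to maximality. Hence $\dim Z\le C$, that is,
\[
 \dim(\cP_{3D}U/U)\ge\gamma(U)-C.
\]
Since the $T_a$ are symmetric and commute, $U_{j-1}=\cP_DU$ is $D$-isotropic. By \eqref{growth},
\[
 \gamma(U_{j-1})=\gamma(U)-2\dim(\cP_DU/U)\le\gamma(U)-\theta\big(\gamma(U)-C\big).
\]
As $\gamma(U)\le\gamma(U_j)$, this gives \eqref{contract}.
\end{proof}

If the coefficients of a system of diagonal quadrics came from a fixed finite set, they would repeat by the pigeonhole principle. The next proposition replaces that principle for arbitrary coefficients.

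\begin{proposition}\label{repeatprop}
Let $H$ be a vector space of dimension $\nu\ge1$, let $L$ be a power of $2$, and let $\ep>0$. There is a constant $C$ such that, for every $K$ and all $t_1,\dots,t_K\in H$, there is an identity of $H$-valued quadratic forms
\begin{equation}\label{repeat}
 \sum_{i=1}^Kt_i\,z_i^2=\sum_{i\in I}t_i\sum_{l=1}^L\lambda_{il}(z)^2+\sum_{j=1}^rt_j'\,\lambda_j'(z)^2 .
\end{equation}
Here $I\subset[K]$, $|I|\le K/L$, $r\le\ep K+C$, $t'_j\in H$, and the $\lambda_{il},\lambda'_j$ are linear forms.
\end{proposition}

\begin{proof}
The case $L=1$ is trivial. Let $L=2$, and write $Q_I=\sum_{i\in I}t_iz_i^2$ for $I\subset[K]$. Apply Lemma \ref{isolem}, with $\ep/2\nu$ in place of $\ep$, to the $\nu$ components of $Q_{[K]}$. Let $U$ be the resulting subspace and $\gamma=K-2\dim U$. Choose $I$ so that $U$ projects isomorphically to $\BC^I$. Then $U$ is the graph of a linear map $G\colon\BC^I\to\BC^{I^c}$, and
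\[
 (Gv,Gv')=-(v,v'),\qquad Q_{I^c}(Gv)=-Q_I(v).
\]
The first equation shows that $G$ is injective, so $|I|\le K/2$. Write a vector of $\BC^{I^c}$ as $Gv+\zeta$, with $\zeta$ in a fixed complement to the image of $G$. This complement has dimension $\gamma$. By the second equation,
\[
 Q_{I^c}(Gv+\zeta)=Q_I(\sqrt{-1}\,v)+E(v,\zeta),\qquad E(v,0)=0.
\]
Each component of $E$ vanishes on a subspace of codimension $\gamma$, so it is a sum of at most $2\gamma$ squares. Adding $Q_I$ gives \eqref{repeat} with $r\le2\nu\gamma$.

For larger $L$, first use the case $L=2$. Then apply the statement for $L/2$ to $Q_I$, and substitute the result into both copies of $Q_I$. If $\ep/2$ is used in both steps, the total number of error terms is at most $\ep K$ plus a constant.
\end{proof}

\section{Polynomials that are quadratic in many variables}\label{manysect}

In this section $n,k,h\ge1$ are fixed. Let $H$ be the space of symmetric $k\times k$ matrices whose entries are homogeneous polynomials of degree $h$ in $x\in\BC^n$. For $A\in H$, let $\ell(A)$ be the dimension of the space spanned by the columns of $A$ and their partial derivatives of all orders. Let $y_1,y_2,\dots$ be column vectors of $k$ further variables each. A \emph{simple term} is a polynomial $\xi(x)^h\eta(y)^2$, where $\xi$ is a linear form in $x$ and $\eta$ is a linear form in all the $y_i$. Scalar multiples of simple terms are simple.

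\begin{theorem}\label{manythm}
For every $\ep>0$ there is a constant $C=C(n,k,h,\ep)$ such that, for every $K$ and all $A_1,\dots,A_K\in H$, the polynomial $\sum_{i=1}^Ky_i^TA_i(x)y_i$ is a sum of at most
\[
 \sum_{i=1}^K\ell(A_i)+\ep K+C
\]
simple terms.
\end{theorem}

We begin with the case of a repeated matrix.

\begin{lemma}\label{equallem}
Let $A\in H$ and $P\le\binom{D+n}n$. Then $\sum_{l=1}^{2P}y_l^TA(x)y_l$ is a sum of at most $2\,\ell(A)\binom{D+h+n}{n}$ simple terms.
\end{lemma}

\begin{proof}
Put $u_l=y_l+\sqrt{-1}\,y_{l+P}$ and $v_l=y_l-\sqrt{-1}\,y_{l+P}$. Since $A$ is symmetric, our polynomial equals $\sum_{l\le P}u_l^TA(x)v_l$.

Let $\ell=\ell(A)$, and let $a_1,\dots,a_\ell$ be a basis of the space defining $\ell(A)$. By Taylor's formula there are row vectors of polynomials $b_1,\dots,b_\ell$ such that
\[
 A(z-w)=\sum_{j=1}^\ell a_j(z)\,b_j(w).
\]
Introduce auxiliary variables $\tau\in\BC^n$, and let $\partial=\partial/\partial\tau$. For a scalar polynomial $g(\tau)$ and a $\BC^k$-valued polynomial $f(\tau)$ we have
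\begin{equation}\label{leibniz}
 \big(A(\partial)g\big)\,f=\sum_{j=1}^\ell a_j(\partial)\big[\,g\cdot b_j(\partial)f\,\big].
\end{equation}
Indeed, let $\partial'$ act on $g$ alone and $\partial''$ on $f$ alone. By the Leibniz rule the operator on the right is $\sum_ja_j(\partial'+\partial'')b_j(\partial'')=A(\partial')$.

Take $g=(x\cdot\tau)^h/h!$, so that $A(\partial)g=A(x)$. Take $f=\sum_{l\le P}v_l\tau^{\alpha_l}$, where the $\tau^{\alpha_l}$ are distinct monomials of degree at most $D$. Each bracket in \eqref{leibniz} is then a scalar polynomial in $\tau$ of degree at most $D+h$. Choose a set $\Omega\subset\BC^n$ of $\binom{D+h+n}n$ points and polynomials $\Lambda_\xi(\tau)$ such that $F=\sum_{\xi\in\Omega}F(\xi)\Lambda_\xi$ for every $F$ of degree at most $D+h$. Interpolating the brackets gives
\[
 A(x)f=\frac1{h!}\sum_{j=1}^\ell\sum_{\xi\in\Omega}(x\cdot\xi)^h\ \big(b_j(\partial)f\big)(\xi)\ a_j(\partial)\Lambda_\xi .
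\]
Here $\beta_{j\xi}(v)=(b_j(\partial)f)(\xi)$ is a linear form in $v$, and $a_j(\partial)\Lambda_\xi$ depends only on $\tau$. Take the coefficient of $\tau^{\alpha_l}$, multiply by $u_l^T$, and sum over $l$. The result is
\[
 \sum_{l\le P}u_l^TA(x)v_l=\sum_{j=1}^\ell\sum_{\xi\in\Omega}(x\cdot\xi)^h\,\beta_{j\xi}(v)\,\beta'_{j\xi}(u)
\]
for certain linear forms $\beta'_{j\xi}$. Finally, each product $\beta\beta'$ is a sum of two squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manythm}]
The function $\ell$ is bounded on $H$. After sorting the $A_i$ into a bounded number of classes, we may assume that all the $\ell(A_i)$ have the same value $\ell$.

Let $D$ be least with $\binom{D+n}n\ge P$. Then $\binom{D+h+n}n/P\to1$ as $P\to\infty$. By Lemma \ref{equallem} we can therefore fix a power of two $L=2P$ such that $\sum_{l\le L}y_l^TAy_l$ is a sum of at most $(\ell+\ep/2)L$ simple terms whenever $\ell(A)=\ell$. There is also a constant $C_0$ such that $y_1^TAy_1$ is a sum of at most $C_0$ simple terms for every $A\in H$, because simple terms span the space of polynomials of bidegree $(h,2)$ in $(x,y_1)$.

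Apply Proposition \ref{repeatprop} to $t_i=A_i$, with $\ep/2C_0$ in place of $\ep$. For a linear form $\lambda(z)=\sum\lambda_iz_i$, write $\lambda(y)$ for the vector $\sum\lambda_iy_i$. The linear map on $H$-valued quadratic forms given by $A\,z_iz_j\mapsto y_i^TAy_j$ is well defined because $A$ is symmetric. It takes \eqref{repeat} to
\[
 \sum_{i=1}^Ky_i^TA_iy_i=\sum_{i\in I}\sum_{l=1}^L\lambda_{il}(y)^TA_i\,\lambda_{il}(y)+\sum_{j=1}^r\lambda'_j(y)^TA'_j\,\lambda'_j(y).
\]
The first sum on the right needs at most $(K/L)(\ell+\ep/2)L$ simple terms. The second needs at most $C_0r$, which is at most $\ep K/2$ plus a constant.
\end{proof}

\section{Proof and variants of Theorem \ref{mainthm}}\label{proofsect}

We prove Theorem \ref{localthm}. Fix $\ep>0$. We will choose an integer $M$, and then a multiple $K$ of $M$, both depending only on $m,p,d,\ep$. Adding fewer than $K$ unused indices changes $N^e$ by $O(N^{e-1})$, so we may assume that $K$ divides $N$.

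Cut $[N]$ into \emph{long} intervals of length $K$, and cut each of these into \emph{short} intervals of length $M$. A \emph{box} is an increasing sequence of intervals
\[
 B=(I_1,\dots,I_{e-1},J),
\]
where the $I_j$ are short, $J$ is long, and no two of them lie in the same long interval. Write $S\in B$ if $S$ consists of one element from each of these intervals, and put $\phi_B=\sum_{S\in B}\phi_S$. There are at most $N^e/(M^{e-1}K)$ boxes. A set $S$ belongs to exactly one box, unless two of its elements lie in the same long interval. There are $O(KN^{e-1})$ such exceptions, so \eqref{localsum} gives
\begin{equation}\label{boxsum}
 R\Big(\phi-\sum_B\phi_B\Big)=O(KN^{e-1}).
\end{equation}

\begin{lemma}\label{boxlem}
One can choose $M$ and $K$, depending only on $m,p,d,\ep$, so that for every even $\phi$ and every box $B$ there is a homogeneous polynomial $g_B$ of degree $d$ with the following properties.
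\begin{enumerate}
\item All indices occurring in $g_B$ lie in $I_1\cup\dots\cup I_{e-1}\cup J$.
\item The sum of the terms of $g_B$ with exactly two occurrences of indices from $J$ is $\phi_B$.
\item $R(g_B)\le\sum_{S\in B}c_S(\phi)+2\ep M^{e-1}K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=I_1\cup\dots\cup I_{e-1}$, and let $x$ denote the variables whose indices all lie in $I$. For $i\in J$, let $y_i$ be the vector of those variables in which $i$ occurs once and all other indices lie in $I$. The lengths $n=m|I|^p$ of $x$ and $k=mp|I|^{p-1}$ of $y_i$ do not depend on $K$.

Let $\psi_i$ be the sum of the $\phi_S$ over all $S\in B$ containing $i$. In a monomial of $\psi_i$, the two occurrences of $i$ lie either in two factors or in one. Accordingly
\[
 \psi_i=y_i^TA_i(x)y_i+\psi_i',
\]
where $A_i$ is a symmetric matrix of polynomials of degree $h=d-2$, and each monomial of $\psi'_i$ is a monomial of degree $d-1$ in $x$ times a variable containing $i$ twice. Collecting terms, $\psi'=\sum_{i\in J}\psi_i'$ is a sum of at most $n^{d-1}$ products of linear forms. Hence
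\begin{equation}\label{loops}
 R(\psi')\le(2n)^{d-1}.
\end{equation}

We claim that there is a constant $C_1$, depending only on $m,p,d$, such that
\begin{equation}\label{length}
 \ell(A_i)\le\sum_{S\in B,\ i\in S}c_S(\phi)+C_1M^{e-2}.
\end{equation}
Identify a column vector $a(x)$ with $y_i^Ta(x)$. Then $\ell(A_i)$ is the dimension of the span of the derivatives $\partial^\mu\psi_i$, where $\mu$ is an entry of $y_i$ times a monomial in $x$. We may assume that $\mu$ divides some monomial of $\psi_i$. Then $\mu$ involves at most one element of each $I_j$, and that element occurs at most twice.

Call a monomial of degree at most $d$ \emph{deficient} if its indices lie in a set consisting of $i$ and one element from each of some $e-2$ of the intervals $I_j$. There are $O(M^{e-2})$ deficient monomials. One of the following holds for $\mu$.
\begin{itemize}
\item Some $I_j$ does not occur in $\mu$. Then $\mu$ is deficient, so there are $O(M^{e-2})$ such derivatives.
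\item An element of some $I_j$ occurs twice in $\mu$. Then $I_j$ does not occur in $\partial^\mu\psi_i$, so this derivative lies in the span of the deficient monomials.
\item Each $I_j$ occurs exactly once in $\mu$. Then $\mu$ is an $S$-transversal for some $S\in B$ containing $i$, and $\partial^\mu\psi_i=\partial^\mu\phi_S$.
\end{itemize}
This proves \eqref{length}.

Choose $M\ge C_1/\ep$. This fixes $n$ and $k$. By Theorem \ref{manythm} and \eqref{length},
\[
 \sum_{i\in J}y_i^TA_i(x)y_i=\sum_{\omega=1}^r\xi_\omega(x)^{d-2}\eta_\omega(y)^2,
 \qquad
 r\le\sum_{S\in B}c_S(\phi)+\ep M^{e-1}K+\frac\ep2K+C,
\]
where $C$ does not depend on $K$, $B$ or $\phi$. Choose a multiple $K$ of $M$ with $C+(2n)^{d-1}\le\ep K/2$, and set
\[
 g_B=\psi'+\binom d2^{-1}\sum_{\omega=1}^r\big(\xi_\omega(x)+\eta_\omega(y)\big)^d .
\]
Property (1) is clear. Property (2) follows from the binomial theorem, since each variable in $y$ has exactly one index from $J$ and those in $x$ have none. Property (3) follows from \eqref{loops} and the bound on $r$.
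\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
Summing property (3) over the boxes gives
\begin{equation}\label{mainterm}
 R\Big(\sum_Bg_B\Big)\le\sum_Sc_S(\phi)+2\ep N^e .
\end{equation}
It remains to remove $E=\sum_B(g_B-\phi_B)$.

Consider a monomial of $g_B-\phi_B$. By (1), its $2e$ indices are distributed among the $e$ intervals of $B$. By (2), the interval $J$ does not receive exactly two of them. Therefore some interval of $B$ receives at most one. Delete the factor containing that index, or any factor if the interval receives none. What remains is a monomial of degree $d-1$ whose indices lie in at most $e-1$ long intervals.

The total number of monomials of degree $d-1$ with this property is at most
\[
 (N/K)^{e-1}\big(m(eK)^p\big)^{d-1}.
\]
We have shown that every monomial of $E$ is divisible by one of them. Collecting terms, $E$ is a sum of at most this many products of $d$ linear forms. Since $K$ is fixed, $R(E)=O(N^{e-1})$. With \eqref{boxsum} and \eqref{mainterm} we obtain
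\[
 R(\phi)\le\sum_Sc_S(\phi)+2\ep N^e+O(N^{e-1}),
\]
where the implied constant depends only on $m,p,d,\ep$.
\end{proof}

\begin{remark}
When $pd$ is even, the proof uses only that no index occurs exactly once in a monomial of $\phi$. The theorem also applies to polynomials on symmetric or skew-symmetric tensors, by composing with the projection onto such tensors, which changes neither the ranks nor the ranks of the catalecticants. It applies to invariants of $Sp(2N)$ if one writes $\BC^{2N}=\BC^2\otimes\BC^N$ and replaces $m$ by $2^pm$.
\end{remark}

\begin{remark}
The rank of $\phi$ as an ordinary tensor and its cactus rank both lie between the catalecticant bound and $R(\phi)$. For even polynomials they therefore agree with $R(\phi)$ up to $o(N^e)$. In particular the equality of rank and symmetric rank predicted by Comon's conjecture holds to this order.
\end{remark}

\section{Determinants and permanents}\label{detsect}

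Let $X=(x_{ij})$ be an $N\times N$ matrix of variables, so $m=1$ and $p=2$. Let $d=e=2s$ with $s\ge2$. (For $s=1$, Corollaries \ref{tablecor} and \ref{avcor} are immediate statements about quadratic forms.) For a class function $\chi$ on $\FS_{2s}$, put
\[
 \phi^\chi=\sum_{|S|=2s}\ \sum_{\sigma\in\FS_S}\chi(\sigma)\prod_{i\in S}x_{i,\sigma(i)} .
\]
This polynomial is even. Define a class function $\chi'$ on $\FS_s$ as follows: its value on the cycle type $(\nu_1,\nu_2,\dots)$ is the value of $\chi$ on the cycle type $(2\nu_1,2\nu_2,\dots)$. Let $\rho(\chi)$ be the sum of the squares of the degrees of the irreducible characters that occur in $\chi'$ with nonzero coefficient.

\begin{proposition}\label{classprop}
Both $R(\phi^\chi)$ and $\ur(\phi^\chi)$ equal $\rho(\chi)\binom Ns^2+o(N^{2s})$.
\end{proposition}

\begin{proof}
An $S$-transversal has the form $\mu=\prod_{i\in P}x_{i,\pi(i)}$, where $P\subset S$ has $s$ elements and $\pi\colon P\to S\setminus P$ is a bijection. A permutation $\sigma$ of $S$ extending $\pi$ is given by a bijection $\pi'\colon S\setminus P\to P$, and its cycles are twice as long as those of $\pi'\pi$. Thus
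\[
 \partial^\mu\phi^\chi_S=\sum_{\pi'}\chi'(\pi'\pi)\prod_{j\in S\setminus P}x_{j,\pi'(j)} .
\]
Different sets $P$ give disjoint sets of monomials. For a fixed $P$, the matrix $(\chi'(\pi'\pi))$ is, up to reordering, the matrix of multiplication by $\sum_g\chi'(g)g$ on the group algebra of $\FS_s$. Its rank is $\rho(\chi)$. Hence $c_S(\phi^\chi)=\binom{2s}s\rho(\chi)$. Since $\binom{2s}s\binom N{2s}\sim\binom Ns^2$, the result follows from Lemma \ref{lowerlem} and Theorem \ref{localthm}.
\end{proof}

For $\per_{N,2s}$ both $\chi$ and $\chi'$ are the trivial character. For $\det_{N,2s}$, $\chi$ is the sign character and $\chi'$ is $(-1)^s$ times the sign character. In both cases $\rho=1$, which gives the first line of Corollary \ref{tablecor}. Taking other irreducible characters for $\chi$ gives the sums of principal immanants.

Apart from $O(N^{2s-1})$ monomials, $\tr(X^{2s})$ equals $\phi^\chi$ with $\chi$ equal to $2s$ times the indicator function of the $2s$-cycles. Then $\chi'$ is a multiple of the indicator function of the $s$-cycles. By the Murnaghan--Nakayama rule its constituents are the hook characters, whose degrees are $\binom{s-1}j$ for $0\le j<s$. So
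\[
 \rho=\sum_j\binom{s-1}j^2=\binom{2s-2}{s-1},
\]
which gives the second line.

\section{Matrix products and averages over signs}\label{examplesect}

\subsection{Iterated matrix multiplication}
Let $\phi=\tr(X_1\cdots X_d)$ with $d=2s$, so that $m=e=d$ and $p=2$. The polynomial $\phi_S$ has one monomial $x^1_{i_1i_2}x^2_{i_2i_3}\cdots x^d_{i_di_1}$ for each ordering of $S$. Exactly two $S$-transversals divide this monomial, namely the product of the factors in odd positions and the product of those in even positions. Either of them determines the ordering, and differentiating $\phi_S$ by one gives the other. Hence $c_S(\phi)=2\cdot d!$, and
\[
 R(\phi)\sim\ur(\phi)\sim2\cdot d!\binom Nd\sim2N^d .
\]
This completes the proof of Corollary \ref{tablecor}. Decomposing each monomial separately would use about $2^{d-1}N^d$ powers. The same answer $2N^d$ holds if the monomials are given arbitrary nonzero coefficients.

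\begin{proof}[Proof of Corollary \ref{weightcor}]
The cubic $\sum w_{ijk}x_{ij}y_{jk}z_{ki}$ is even, with $e=3$. Its degree is odd, so all the $c_S$ vanish. By Theorem \ref{localthm} it is a sum of $o(N^3)$ cubes. The part of a cube that has degree one in each of $x,y,z$ is a product of three linear forms, one in each set of variables. These parts give a decomposition of the tensor.
\end{proof}

\begin{remark}
In odd degree Theorem \ref{mainthm} does not determine the order of magnitude of the rank. That problem contains the determination of the exponent $\omega$ of matrix multiplication, because $\tr(X^3)$ has rank $N^{\omega+o(1)}$ \cite{CHILO}.
\end{remark}

\subsection{Averages over signs}

\begin{proof}[Proof of Corollary \ref{avcor}]
Here $p=1$ and $e=s$, and $f_N$ is even by construction. Let $\tilde f$ be the symmetric multilinear form of $f$. For $S=\{i_1,\dots,i_s\}$,
\[
 (f_N)_S=\frac{(2s)!}{2^s}\,\tilde f(y_{i_1},y_{i_1},\dots,y_{i_s},y_{i_s}).
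\]
Its derivatives by $S$-transversals span the same space as the multilinear forms $\tilde f(a_1,\dots,a_s,y_{i_1},\dots,y_{i_s})$ with $a_j\in\BC^m$. That space has dimension $\rank f_{s,s}$. So $c_S(f_N)=\rank f_{s,s}$ for every $S$, and we conclude by Lemma \ref{lowerlem} and Theorem \ref{localthm}.
\end{proof}

Each piece $(f_N)_S$ specializes to a nonzero multiple of $f$, so by itself it has rank at least $R(f)$. For a general $f$ this is of order $m^{2s-1}$. Inside the sum $f_N$, the cost of a piece is only of order $m^s$.

\end{document}
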